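\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Filling hypersurfaces by pseudoholomorphic graphs in complex dimension 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Abstract. Sukhov and Tumanov proved that a real hypersurface without pseudoholomorphic discs in an almost complex manifold of dimension 2 has, at each point, a one-sided neighborhood filled by attached discs. We give a short proof based on the Hopf lemma. It only requires that no disc in the hypersurface passes through the given point.

\section{Introduction}

Discs with boundaries on a real submanifold were introduced in complex analysis by Bishop \cite{Bi}, and Gromov \cite{Gr} made their pseudoholomorphic counterparts a basic tool of symplectic geometry. A natural local question is whether the discs attached to a hypersurface sweep out one of its sides. Our purpose is to give a simple proof of the following answer. All manifolds and structures are of class $C^\infty$.

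\begin{theorem}\label{main}
Let $(M,J)$ be an almost complex manifold of complex dimension $2$, let $E\subset M$ be a real hypersurface, and let $p\in E$. If no embedded $J$-holomorphic disc lying in $E$ passes through $p$, then some one-sided neighborhood of $p$ is filled by Bishop discs of $E$. These discs can be taken inside any given neighborhood of $p$.
\end{theorem}

In particular, if $E$ contains no $J$-holomorphic discs at all, the conclusion holds at every point of $E$. This is the main theorem of Sukhov and Tumanov \cite{ST1}. For the standard structure the result goes back to Tr\'epreau \cite{Tr} and Tumanov \cite{Tu1}. The pointwise form stated above was posed as a question in \cite{ST1}. The main theorem of the sequel \cite{ST2} gives a pointwise result in every dimension, under the additional assumption that the set where the Levi form vanishes has empty interior. We need no such assumption. In dimension 3 it cannot simply be dropped, by an example of Ivashkovich and Rosay \cite{IR}.

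As in \cite{Tu1,ST1}, the real task is to find one transversal disc.

\begin{theorem}\label{key}
Under the hypotheses of Theorem \ref{main}, every neighborhood of $p$ contains a Bishop disc whose image is a $C^1$ surface with boundary, has $p$ on its boundary, and is transversal to $E$ at $p$.
\end{theorem}

The proof in \cite{ST1}, on which \cite{ST2} also relies, is a second variation argument. It puts $J$ in a normal form along a disc, expands the solutions of the linearized problem in a series of integral operators, and extracts the Levi form from the derivative of a nonlinear moment condition. Our proof uses a first variation only, and none of these objects appears in it.

The paper is organized as follows. In Section 2 we flatten $E$ and write complex curves as graphs over a plane. In Section 3 we attach to $E$ a graph over each domain close to a round disc, so that the parameter of a Bishop disc is \emph{a plane domain}. Section 4 contains the main argument, which consists of two variations of this domain. First we dent it. By the Hopf lemma, if a graph is transversal to $E$ at some boundary point, then a dent near that point changes its slope at $p$. So if all graphs are tangent to $E$ at $p$, they are tangent along their whole boundaries. Then we rotate the domain about the projection of $p$. Because of the tangency the graph does not move, and its boundary sweeps out a complex curve in $E$.

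Several ingredients are borrowed. Dilations, the implicit function theorem and the translation of a transversal disc are used as in \cite{ST1}. Varying the domain of a boundary value problem is Hadamard's method \cite{Ha}. The reduction to a scalar equation in Lemma \ref{hopf} uses a generating pair in the sense of Bers \cite{Be}. Turning a disc at one boundary point by a perturbation of fixed sign elsewhere is familiar from the propagation of CR extension; see \cite{Tu2,BZ}. There the boundary of the disc is pushed off $E$, whereas a dent of the domain keeps it on $E$.

\section{Preliminaries}

We write $\D$ for the unit disc, $b\Omega$ for the boundary of a domain $\Omega$, and $J_{st}$ for the standard structure. A \emph{Bishop disc} of $E$ is a continuous map $f:\overline\D\to M$ which is $J$-holomorphic in $\D$ and satisfies $f(b\D)\subset E$. A \emph{one-sided neighborhood} of $p$ is a set $V\cap\{\rho>0\}$, where $V$ is a neighborhood of $p$ and $\rho$ is a defining function of $E$ in $V$. We fix $0<\alpha<1$, and for $w=x+iy$ we put
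\[
\Omega=\{|w-1|<1\},\qquad r_\theta(w)=e^{i\theta}w,\qquad \Omega_\theta=r_\theta(\Omega).
\]
All the circles $b\Omega_\theta$ pass through $0$.

\subsection{Three classical facts}

Apart from the implicit and inverse function theorems, we use only the following.

\medskip\noindent
{\bf (A) The Schwarz problem} \cite{Ve}. For each integer $k\ge1$ the map
\[
v\mapsto\big(v_y-iv_x,\ \Re v|_{b\Omega_\theta},\ \Im v(0)\big)
\]
is an isomorphism of $C^{k,\alpha}(\overline\Omega_\theta,\C)$ onto $C^{k-1,\alpha}(\overline\Omega_\theta,\C)\times C^{k,\alpha}(b\Omega_\theta,\R)\times\R$. Since $v_y-iv_x=-2iv_{\bar w}$, the inverse is given by the Cauchy--Green and Schwarz integrals. Its norm is bounded uniformly in $\theta$.

\medskip\noindent
{\bf (B) The maximum principle and the Hopf lemma} \cite[Lemma 3.4, Theorem 3.5]{GT}. Let a real function $a\in C^2(\overline\Omega_\theta)$ satisfy a uniformly elliptic linear second order homogeneous equation with bounded coefficients and no zero order term. If $a\ge0$ on $b\Omega_\theta$, $a\not\equiv0$ and $a(0)=0$, then $da(0)\ne0$.

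\medskip\noindent
{\bf (C) Uniformization.} Let $S\subset M$ be a $C^3$ embedded closed 2-disc with $J$-invariant tangent planes. Then there is a homeomorphism $\overline\D\to S$ which is a $J$-holomorphic embedding on $\D$. This is the existence of isothermal coordinates for the structure $J|_{TS}$ \cite[Chapter II]{Ve}, combined with the Riemann--Carath\'eodory mapping theorem.

\subsection{Complex curves as graphs}

Choose a complex linear isomorphism $T_pM\to\C^2$ taking $T_pE$ to $\{\Re z=0\}$, and a chart $Z=(z,w)$ centered at $p$ with this differential. Replace the coordinate $\Re z$ by a defining function of $E$ with the same differential at $p$. We then have, near $p=0$,
\[
E=\{\Re z=0\},\qquad J(0)=J_{st}.
\]
For $|\xi|\le1$ and $Z$ near $0$, write $J(Z)(\xi,1)=(\sigma,\tau)\in\C^2$. At $Z=0$ this vector is $(i\xi,i)$. Hence
\[
\Phi(Z,\xi)=\frac{\sigma-\xi\Re\tau}{\Im\tau}
\]
is a smooth function with $\Phi(0,\xi)=i\xi$. The real plane spanned by $(\xi,1)$ and $(\eta,i)$ is $J(Z)$-invariant exactly when it contains $(\sigma,\tau)$, that is, when $\eta=\Phi(Z,\xi)$.

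For small $\delta>0$ we pass to the coordinates $Z/\delta$, which we denote again by $Z$. The equation of $E$ is unchanged and the structure becomes $J(\delta Z)$. Thus a graph $z=u(w)$ with $|w|<3$, $|u|<1$, $|u_x|<1$ has $J$-invariant tangent planes if and only if
\begin{equation}\label{CR}
u_y=\Phi(\delta u,\delta w,u_x).
\end{equation}
At a point of $E$, the graph is transversal to $E$ if and only if $d(\Re u)\ne0$.

\section{Bishop discs and the Bishop equation}

\subsection{Discs over a prescribed domain}

Let $\mathcal C=C^{3,\alpha}(\overline\Omega,\C)$. If $\psi\in\mathcal C$ is close to a rotation $r_\theta$, then $\psi$ is a diffeomorphism onto its image. Given such a $\psi$ and $c\in\R$, we look for a solution $u$ of (\ref{CR}) on $\psi(\overline\Omega)$ with
\begin{equation}\label{BC}
\Re u=0\ \text{ on }\psi(b\Omega),\qquad u(\psi(0))=ic.
\end{equation}
We call (\ref{CR}), (\ref{BC}) the Bishop equation. By (C), the graph of a $C^3$ solution with $\delta>0$ is the image of a Bishop disc.

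\begin{proposition}\label{exist}
There are $\delta_0>0$, an open neighborhood $\mathcal N$ of the circle $\{(r_\theta,0):\theta\in\R\}$ in $\mathcal C\times\R$, and a smooth map
\[
U:\mathcal N\times(-\delta_0,\delta_0)\to\mathcal C,\qquad U(r_\theta,0,0)=0,
\]
such that $u=U(\psi,c,\delta)\circ\psi^{-1}$ solves (\ref{CR}), (\ref{BC}).
\end{proposition}

\begin{proof}
For $U\in\mathcal C$ put $u=U\circ\psi^{-1}$ and
\[
R(U;\psi,c,\delta)=\Big(\big[u_y-\Phi(\delta u,\delta w,u_x)\big]\circ\psi,\ \Re U|_{b\Omega},\ \Im U(0)-c\Big).
\]
Since $du\circ\psi=dU\,(d\psi)^{-1}$, the first component is a smooth function of $\delta$ and of the values of $U,dU,\psi,d\psi$. So, near the points $(0;r_\theta,0,0)$, $R$ is a smooth map into $C^{2,\alpha}(\overline\Omega,\C)\times C^{3,\alpha}(b\Omega,\R)\times\R$. For $(\psi,c,\delta)=(r_\theta,0,0)$ it is linear in $U$, and it is the isomorphism (A) transported from $\Omega_\theta$ to $\Omega$. The implicit function theorem solves $R=0$ near each point of the circle. By local uniqueness and compactness of the circle, these solutions define a single map $U$.
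\end{proof}

From now on $\delta>0$ is small and is omitted from the notation. If $\psi(0)=0$ we write $u[\psi]=U(\psi,0)\circ\psi^{-1}$; the boundary of this graph passes through $p$. We also put $u_\theta=u[r_\theta]$. As $\delta\to0$, we have $u_\theta\to0$ in $C^{3,\alpha}(\overline\Omega_\theta)$ uniformly in $\theta$.

\subsection{Filling by a transversal disc}

\begin{proposition}\label{fill}
Suppose that $(\psi,0)\in\mathcal N$, $\psi(0)=0$ and $d(\Re u[\psi])(0)\ne0$. Then the discs of Proposition \ref{exist} fill a one-sided neighborhood of $p$.
\end{proposition}

\begin{proof}
For $q=(ic,\omega)\in E$ near $0$ and $0\le s<1$ put
\[
H(q,s)=\big(U(\psi+\omega,c)(s),\ \psi(s)+\omega\big).
\]
This map is $C^1$ and $H(q,0)=q$. For $s>0$ we have $s\in\Omega$, so $H(q,s)$ is an interior point of a Bishop disc. The function $\Re U(\psi,0)$ vanishes on $b\Omega$ and has nonzero differential at $0$, so its derivative in the normal direction $s$ is nonzero. Hence $\partial_sH(0,0)$ is transversal to $E$. Extend $H$ to a $C^1$ map by $H(q,-s)=2q-H(q,s)$. By the inverse function theorem it is a diffeomorphism near $(0,0)$. It takes $\{s=0\}$ to $E$, hence $\{s>0\}$ onto a one-sided neighborhood of $p$.
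\end{proof}

\section{Analysis of the Bishop equation}

\subsection{The linearized equation}

The linearization of (\ref{CR}) at $u=u_\theta$ is
\begin{equation}\label{lin}
v_y=B_1v_x+B_2v\quad\text{on }\overline\Omega_\theta,
\end{equation}
where $B_1=D_\xi\Phi$ and $B_2=\delta D_z\Phi$ are real partial differentials evaluated at $(\delta u,\delta w,u_x)$. We view them as real $2\times2$ matrices acting on $\C=\R^2$. As $\delta\to0$, we have $B_1\to i$ and $B_2\to0$ in $C^{1,\alpha}$, uniformly in $\theta$.

\begin{lemma}\label{hopf}
For all sufficiently small $\delta$ and all $\theta$, every solution $v\in C^{2,\alpha}(\overline\Omega_\theta,\C)$ of (\ref{lin}) with $v(0)=0$ has the following properties.
\begin{itemize}
\item[(i)] If $\Re v=0$ on $b\Omega_\theta$, then $v\equiv0$.
\item[(ii)] If $\Re v\ge0$ on $b\Omega_\theta$ and $\Re v>0$ at some point of $b\Omega_\theta$, then $d(\Re v)(0)\ne0$.
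\end{itemize}
\end{lemma}

\begin{proof}
The operator $v\mapsto(v_y-B_1v_x-B_2v,\ \Re v|_{b\Omega_\theta},\ \Im v(0))$ is a small perturbation of (A) with $k=2$, so it is an isomorphism. This proves (i).

Let $F$ and $G$ be the preimages of $(0,1,0)$ and $(0,0,1)$. They solve (\ref{lin}) and are $C^{2,\alpha}$-close to the constants $1$ and $i$. So the real matrix $P$ with columns $F,G$ is close to the identity, and we can write $v=aF+bG$ with real $a,b\in C^{2,\alpha}$. By the choice of $F$ and $G$, we have $a=\Re v$ on $b\Omega_\theta$. Since $F(0)=1$, $G(0)=i$ and $v(0)=0$, we also have $a(0)=b(0)=0$ and $da(0)=d(\Re v)(0)$.

Because $P_y=B_1P_x+B_2P$, equation (\ref{lin}) becomes
\[
a_y=m_{11}a_x+m_{12}b_x,\qquad b_y=m_{21}a_x+m_{22}b_x,
\]
where $(m_{jk})=P^{-1}B_1P$ is $C^1$-close to $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Solve the first equation for $b_x$ and substitute in the second. The identity $b_{yx}=b_{xy}$ then reads
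\[
\Big(m_{21}a_x+m_{22}\frac{a_y-m_{11}a_x}{m_{12}}\Big)_x-\Big(\frac{a_y-m_{11}a_x}{m_{12}}\Big)_y=0.
\]
This equation has continuous coefficients and no zero order term, and its principal part is close to the Laplacian. Now (ii) follows from (B).
\end{proof}

We fix $\delta$ so small that the lemma applies.

\subsection{Variation of the domain}

Fix $\theta$. Let $X$ be a smooth complete vector field on $\C$ with $X(0)=0$, and let $g_t$ be its flow. For small $t$ consider the solutions $u^t=u[g_t\circ r_\theta]$ over the moving domains $g_t(\Omega_\theta)$.

\begin{lemma}\label{var}
The function $v=\partial_tu^t|_{t=0}$ on $\Omega_\theta$ extends to a $C^{2,\alpha}$ solution of (\ref{lin}) on $\overline\Omega_\theta$ such that $v(0)=0$ and
\begin{equation}\label{had}
\Re v=-d(\Re u_\theta)(X)\quad\text{on }b\Omega_\theta.
\end{equation}
If $X$ vanishes near $0$, then $dv(0)=\partial_t\big(du^t(0)\big)|_{t=0}$.
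\end{lemma}

\begin{proof}
By Proposition \ref{exist}, $W_t=u^t\circ g_t=U(g_t\circ r_\theta,0)\circ r_{-\theta}$ is a smooth curve in $C^{3,\alpha}(\overline\Omega_\theta,\C)$. Let $\dot W$ be its derivative at $t=0$. In $\Omega_\theta$, the function $u^t=W_t\circ g_{-t}$ is $C^3$ jointly in $(t,w)$, and
\[
v=\dot W-du_\theta(X).
\]
The right side belongs to $C^{2,\alpha}(\overline\Omega_\theta,\C)$. Differentiating (\ref{CR}) in $t$ gives (\ref{lin}). For all $t$ we have $W_t(0)=0$ and $\Re W_t=0$ on $b\Omega_\theta$, which gives $v(0)=0$ and (\ref{had}). If $X$ vanishes near $0$, then $W_t=u^t$ and $v=\dot W$ near $0$, which gives the last assertion.
\end{proof}

\subsection{The case of tangency}

\begin{proposition}\label{tangent}
Suppose that $d(\Re u[\psi])(0)=0$ whenever $(\psi,0)\in\mathcal N$ and $\psi(0)=0$. Then $E$ contains an embedded $J$-holomorphic disc through $p$.
\end{proposition}

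\begin{proof}
\emph{Step 1: denting.} We claim that $d(\Re u_\theta)=0$ at every point of $b\Omega_\theta$. Suppose this fails at $w_0\in b\Omega_\theta$. By hypothesis $w_0\ne0$. Choose a constant vector $e$ with $d(\Re u_\theta)(e)<0$ near $w_0$. Let $X=\chi e$, where $\chi\ge0$ is a smooth function with $\chi(w_0)=1$, supported in a small neighborhood of $w_0$ away from $0$. By (\ref{had}), the corresponding variation $v$ satisfies $\Re v\ge0$ on $b\Omega_\theta$ and $\Re v(w_0)>0$. Lemma \ref{hopf}(ii) gives $d(\Re v)(0)\ne0$. But $d(\Re u^t)(0)=0$ for all small $t$ by hypothesis, so $d(\Re v)(0)=0$ by Lemma \ref{var}. This contradiction proves the claim.

\medskip
\emph{Step 2: rotating.} Now take $X(w)=iw$, so that $g_t=r_t$ and $u^t=u_{\theta+t}$. By Step 1 and (\ref{had}), $\Re v=0$ on $b\Omega_\theta$. By Lemma \ref{hopf}(i), $v\equiv0$. Thus
\begin{equation}\label{const}
\partial_\theta u_\theta(w)=0\quad\text{whenever } w\in\Omega_\theta.
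\end{equation}

\medskip
\emph{Step 3: gluing.} Let $0<|w|<2$. The condition $w\in\overline\Omega_\theta$ means $|w|\le2\cos(\theta-\arg w)$, so it defines a closed arc of values of $\theta$ modulo $2\pi$. Inside this arc $w\in\Omega_\theta$, and at its ends $w\in b\Omega_\theta$. The function $\theta\mapsto u_\theta(w)$ is continuous on the arc, hence constant by (\ref{const}). It is purely imaginary at the ends by (\ref{BC}). Since also $u_\theta(0)=0$, all the $u_\theta$ agree with a single function $u$ on $\{|w|<2\}$, and $\Re u\equiv0$.

Away from $0$, the function $u$ is $C^3$ and solves (\ref{CR}). The three discs $\Omega_0$, $\Omega_{2\pi/3}$, $\Omega_{-2\pi/3}$ cover $\{0<|w|<1\}$, and any two of them meet in an open set with $0$ in its closure. As $u$ is $C^3$ up to the boundary on each of them, $u$ and its derivatives of order at most 3 have limits at $0$. So $u$ is a $C^3$ solution of (\ref{CR}) near $0$ as well. Its graph over $\{|w|\le1/2\}$ lies in $E$ and has $p$ as an interior point. By (C) it gives the required disc.
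\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{key}}

Assume that no embedded $J$-holomorphic disc in $E$ passes through $p$. By Proposition \ref{tangent} there is $\psi$ with $(\psi,0)\in\mathcal N$, $\psi(0)=0$ and $d(\Re u[\psi])(0)\ne0$. The graph of $u[\psi]$ is the image of a Bishop disc and is transversal to $E$ at $p$. By Proposition \ref{fill}, Bishop discs fill a one-sided neighborhood of $p$. In the original coordinates all these discs lie in $\{|z|<\delta,\ |w|<3\delta\}$, and $\delta$ can be chosen arbitrarily small. Both theorems follow. \qed

\end{document}
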